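\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\xb}{\overline{\rm x}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\ind}{{\rm ind}}
\newcommand{\done}{\hfill $\Box$\bigskip}

\title{Invariant Manifolds for Competitive Systems\\ without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xb$ be a fixed point of a continuous competitive map $T$ of a planar rectangle. We give a necessary and sufficient condition for the existence of an invariant nondecreasing curve through $\xb$ that lies in the basin of attraction of $\xb$. The condition involves two rotation numbers of $I-T^2$, and requires no differentiability, injectivity or strict monotonicity. The one standing assumption, automatic for strongly competitive maps, is that fixed points of $T^2$ do not accumulate at $\xb$ horizontally or vertically. In particular, the curve exists whenever $T^2$ has fixed point index $-1$ at $\xb$. Without the standing assumption, the curve exists whenever $T$ is differentiable at the single point $\xb$ and some eigenvalue there has modulus less than one. This last result extends to order preserving maps in Banach spaces.
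\end{abstract}

\section{Introduction and main results}
\label{sec: Introduction}

Write $[t]^\alpha=|t|^\alpha\,{\rm sgn}\,t$, and for $\alpha,\beta>0$ consider the system
\begin{equation}
\label{eq: power}
\left\{
\begin{array}{rcl}
x_{n+1}&=&x_n-[y_n]^\alpha\\
y_{n+1}&=&y_n-[x_n]^\beta
\end{array}
\right. ,\qquad n=0,1,2,\ldots,\qquad (x_0,y_0)\in\mathbb{R}^2 .
\end{equation}
The origin is its only equilibrium. Does it attract an increasing curve of initial points? If an exponent is less than one, the associated map is not even Lipschitz at the origin. If $\alpha=\beta=1$ the Jacobian there is singular, and in all remaining cases both eigenvalues equal $1$. We shall see that the curve exists precisely when $\alpha\beta\geq1$.

Let $\R$ be a product of two nondegenerate intervals. A continuous map $T=(f,g):\R\to\R$ is {\it competitive} if $f$ is nondecreasing in $x$ and nonincreasing in $y$, and $g$ is nonincreasing in $x$ and nondecreasing in $y$. It is {\it strongly competitive} if these four monotonicities are strict. Let $\xb$ be a fixed point, which we place at the origin, and let $\Q_1,\ldots,\Q_4$ be the closed quadrants. We assume throughout that $\Delta:=\R\cap\inte(\Q_1\cup\Q_3)$ is nonempty.

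Kulenovi\'c and Merino \cite[Theorem 1]{KM} obtained a global invariant increasing curve in the basin of attraction of $\xb$ under four hypotheses:
\begin{itemize}
\item[(H1)] $T$ is strongly competitive on $\Delta$;
\item[(H2)] $T$ has a $C^1$ extension to a neighborhood of $\xb$;
\item[(H3)] the eigenvalues of the Jacobian at $\xb$ satisfy $0<|\lambda|<\min\{1,\mu\}$;
\item[(H4)] the eigenspace $E^\lambda$ is not a coordinate axis.
\end{itemize}
Their proof continues the classical local curve \cite[p.~234]{Hartman}. The case of diffeomorphisms goes back to Smith \cite{Smith}. For $C^1$ maps, Lugo and Palladino \cite{LP} replaced (H1) by strict signs for two of the four partial derivatives, keeping (H3) and (H4). Lynd \cite{Lynd} removed strictness and nonsingularity assumptions from related theorems on anti-competitive maps. Invariant curves that bound basins of attraction are studied further in \cite{KM18,KMM}. In another direction, Tak\'a\v{c} \cite[Proposition 1.2]{Takac} showed that an unordered invariant set of a strongly monotone map lies in an invariant hypersurface. That result needs no derivative, but it does not decide whether a fixed point attracts along the hypersurface. See \cite{Benaim} for smoothness of such hypersurfaces. To our knowledge, no necessary and sufficient condition for the existence of the curve has been given, and our first result provides one. All proofs are in Section \ref{sec: Proof}.

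Put $u=x+y$ and $v=x-y$. A {\it nondecreasing curve} is a graph $v=h(u)$, where $h$ is $1$-Lipschitz on an interval. Thus both $x$ and $y$ are nondecreasing along it. A set is {\it invariant} if it is mapped into itself. For $j=1,3$, call $\Q_j$ {\it active} if its interior meets $\R$. Both quadrants are active when $\xb\in\inte\R$.

\begin{definition}
A {\rm stable curve} at $\xb$ is an invariant nondecreasing curve $\C\subset\R$ through $\xb$ that lies in the basin of attraction of $\xb$ and has a point other than $\xb$ in each active quadrant.
\end{definition}

Let $G(p)=p-T^2(p)$, with components $G_1,G_2$, and let $\sigma_r$ be the segment from $(r,0)$ to $(0,r)$. Suppose that $\sigma_r\subset\R$ and that $G$ does not vanish on $\sigma_r$. Since $\R\cap\Q_4$ and $\R\cap\Q_2$ are invariant, $G_2(r,0)\geq0$ and $G_1(0,r)\geq0$. Hence there are a unique continuous argument $\theta$ of $G$ on $\sigma_r$ and a unique integer $\nu_1$ such that
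\begin{equation}
\label{eq: nu}
0\leq\theta(r,0)\leq\pi,\qquad |\theta(0,r)-2\pi\nu_1|\leq\pi/2 .
\end{equation}
We call $\nu_1$ the {\it index of the quadrant} $\Q_1$. It is unchanged when $r$ or the competitive map varies continuously, as long as the origin stays fixed and $G\neq0$ on $\sigma_r$. The index $\nu_3$ is defined as $\nu_1$ for the competitive map $\widetilde T(p)=-T(-p)$. Indices are always computed for small $r$. We shall use the following assumption.
\begin{itemize}
\item[(N)] In some neighborhood of $\xb$, the horizontal and vertical lines through $\xb$ contain no fixed point of $T^2$ other than $\xb$.
\end{itemize}
It holds whenever $T$ is strongly competitive near $\xb$, and it allows a continuum of equilibria in $\inte(\Q_2\cup\Q_4)$.

\begin{theorem}
\label{th: main}
Let $T$ be a competitive map on $\R$ with a fixed point $\xb$ that satisfies {\rm (N)}. There is a stable curve at $\xb$ if and only if both of the following statements are true.
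\begin{itemize}
\item[\rm a.] Fixed points of $T^2$ in $\Delta$ do not accumulate at $\xb$.
\item[\rm b.] Every active quadrant has index $0$.
\end{itemize}
Moreover, if {\rm a.} holds, then each active quadrant has index $0$ or $1$. A quadrant of index $1$ contains a nondecreasing arc issuing from $\xb$ whose points have backward orbits converging to $\xb$.
\end{theorem}

For an isolated interior fixed point, the criterion can be read from the usual fixed point index $\ind(T^2,\xb)$, that is, the winding number of $G$ around $\xb$. For $j=2,4$, let $a_j=1$ if the basin of $\xb$ meets $\inte\Q_j$, and let $a_j=0$ otherwise.

\begin{theorem}
\label{th: index}
Let $T$ be competitive, and let $\xb\in\inte\R$ be a fixed point of $T$ that is isolated among the fixed points of $T^2$. Then
\begin{equation}
\label{eq: index}
\ind(T^2,\xb)=\nu_1+\nu_3+a_2+a_4-1 ,
\end{equation}
and $\nu_1=\nu_3=0$ whenever $a_2+a_4\geq1$. Consequently $\ind(T^2,\xb)\in\{-1,0,1\}$, and there is a stable curve at $\xb$ if and only if $\ind(T^2,\xb)=-1$ or $a_2+a_4\geq1$.
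\end{theorem}

Fixed point indices were used by Dancer and Hess \cite{DH} to study stability in the ordered directions, and have been related to stable sets of area preserving homeomorphisms \cite{BS}. Here the curve runs in the unordered direction, and $T$ need not be injective.

The next result does not require (N), which can fail when $\xb$ lies on an edge of $\R$ that consists of equilibria. We say that $T$ is {\it differentiable at} $\xb=0$ if $T(p)=Ap+o(|p|)$ for $p\in\R$. The matrix $A$ then maps $\Q_4$ into itself, so its eigenvalues are real and can be labeled so that $|\lambda|\leq\mu$.

\begin{theorem}
\label{th: derivative}
Let $T$ be competitive on $\R$ and differentiable at the fixed point $\xb$.
\begin{itemize}
\item[\rm i.] If $|\lambda|<1$, there is a stable curve at $\xb$. If also $|\lambda|<\mu$, it can be chosen tangential to $E^\lambda$ at $\xb$, with $\limsup|T^n(p)-\xb|^{1/n}\leq|\lambda|$ for each of its points $p$.
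\item[\rm ii.] If $|\lambda|>1$, there is no stable curve at $\xb$.
\end{itemize}
\end{theorem}

Every stable curve can be continued globally. By a {\it separatrix} we mean a set $\Gamma=\{p\in\R:v=h(u)\}$, where $h:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz, $h(0)=0$, and both $\{p\in\R:v\geq h(u)\}$ and $\{p\in\R:v\leq h(u)\}$ are invariant. It is an invariant nondecreasing curve, each end of which is on $\partial\R$ or at infinity.

\begin{theorem}
\label{th: global}
Every stable curve at $\xb$ is a relative neighborhood of $\xb$ in some separatrix $\Gamma$. Let $\C$ be the component of $\xb$ in the intersection of $\Gamma$ with the basin of $\xb$. Then $\C$ is a stable curve, and the following statements are true.
\begin{itemize}
\item[\rm i.] The set $\mathcal{E}$ of endpoints of $\C$ that belong to $\Gamma\setminus\C$ is invariant and contains every endpoint in $\inte\R$. If $\mathcal{E}$ is empty, then $\C=\Gamma$. Otherwise $\mathcal{E}$ consists of one or two fixed points, or of a minimal period-two orbit, or of a fixed point and one preimage of it.
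\item[\rm ii.] Suppose that $T$ is strongly competitive on $\R$, or that {\rm (H1)} holds and $\C$ is tangential at $\xb$ to a line that is not a coordinate axis. Then $\Gamma$ is the graph of a strictly increasing continuous function of $x$.
\end{itemize}
\end{theorem}

Theorems \ref{th: derivative} and \ref{th: global} replace (H1)--(H4) by differentiability at one point and the inequality $|\lambda|<1$. Hypotheses (H1) and (H4) serve only to make the curve strictly increasing. Under (H2) and (H3), the rate in Theorem \ref{th: derivative} places the curve, near $\xb$, on the classical strong stable manifold used in \cite{KM,LP}. Invariance of the set of interior endpoints is also the form of the conclusion in \cite{LP}. The last alternative in statement i.\ is absent from the arXiv version of \cite[Theorem 1]{KM}, and Example \ref{ex: endpoint} shows that it occurs.

Theorem \ref{th: derivative} comes from a result that holds in every dimension. Let $X$ be a real Banach space ordered by a closed convex cone $K$ with nonempty interior, and fix $e\in\inte K$. Write $p\preceq q$ if $q-p\in K$, and $p\ll q$ if $q-p\in\inte K$.

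\begin{theorem}
\label{th: banach}
Let $\Omega\subset X$ be open, and let $T:\Omega\to\Omega$ be continuous and order preserving. Suppose that $T$ has Fr\'echet derivative $A$ at a fixed point $\xb$, and that a nonzero $\ell\in X^*$ satisfies $\ell\geq0$ on $K$ and $\ell\circ A=\mu\,\ell$. Let $E=\ker\ell$, and assume that the spectral radius $\rho$ of $A|_E$ is less than $1$. Then there is a Lipschitz function $h:E\to\mathbb{R}$ with $h(0)=0$ such that the hypersurface
$$\Gamma=\Omega\cap\{\xb+w+h(w)\,e:\ w\in E\}$$
has the following properties.
\begin{itemize}
\item[\rm i.] $\Gamma$ and its two closed sides in $\Omega$ are invariant, and no two points of $\Gamma$ are related by $\ll$.
\item[\rm ii.] $\xb$ is asymptotically stable for $T|_\Gamma$.
\item[\rm iii.] If $\rho<\mu$, then $h(w)=o(\|w\|)$, and $\limsup\|T^n(p)-\xb\|^{1/n}\leq\rho$ for every $p\in\Gamma$ in the basin of $\xb$.
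\end{itemize}
\end{theorem}

No compactness is assumed. In $\mathbb{R}^n$, the Perron--Frobenius theorem shows that $\ell$ exists whenever at most one eigenvalue of $A$, counted with multiplicity, has modulus at least $1$.

Two limitations should be noted. We do not claim that the curve is unique or that it exhausts the stable set. Also, our planar criteria leave undecided the case in which (N) fails and either $|\lambda|=1$ or $T$ is not differentiable at $\xb$.

Section \ref{sec: Competitive} fixes notation and states three lemmas. Section \ref{sec: Applications} treats system (\ref{eq: power}) in Example \ref{ex: power} and a nonsmooth competition model in Example \ref{ex: LG}. Examples \ref{ex: beads} and \ref{ex: N} explain the two limitations, and Example \ref{ex: endpoint} concerns endpoints. Section \ref{sec: Proof} contains the proofs.

\section{Competitive and order preserving maps}
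\label{sec: Competitive}

In the plane we take $K=\Q_4$, $e=(\frac12,-\frac12)$ and $|p|=|x|+|y|$. Competitive maps are then exactly the continuous order preserving maps. A strongly competitive map of a rectangle satisfies $T(p)\ll T(q)$ whenever $p\preceq q$ and $p\neq q$. Our results carry over to cooperative maps through the substitution $y\mapsto-y$.

The segment $\sigma_r$ is linearly ordered, with largest point $(r,0)$. A nondecreasing curve contains no pair $p\ll q$, and it meets every rectangle in a connected set. On an invariant nondecreasing curve, the map acts on the coordinate $u$ as a continuous interval map. We call it the {\it induced map} and denote it by $\tau$. If $c$ is the point of the curve with coordinate $u$, then
\begin{equation}
\label{eq: sign}
G(c)\in\Q_1\ \mbox{ if }\ \tau^2(u)<u,\qquad G(c)\in\Q_3\ \mbox{ if }\ \tau^2(u)>u .
\end{equation}
If $\Q_j$ is active, then $\R$ contains all points of $\Q_j$ near the origin. If $\Q_1$ is not active, then $\R$ lies in $\{x\leq0\}$ or in $\{y\leq0\}$, and similarly for $\Q_3$.

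The first lemma extends Tak\'a\v{c}'s invariant order decompositions \cite{Takac} to maps that need not be strongly monotone. It also lets us prescribe invariant sets on the two sides.

\begin{lemma}
\label{lem: separation}
Let $\Omega\subset X$ be open, and let $F:\Omega\to\Omega$ be continuous and order preserving. Let $U_0,L_0\subset\Omega$ be nonempty invariant sets such that $p\ll q$ holds for no $p\in U_0$, $q\in L_0$. Then there is an order preserving Lipschitz function $H:X\to\mathbb{R}$, with $H(p+te)=H(p)+t$, such that $H\geq0$ on $U_0$, $H\leq0$ on $L_0$, and the sets $\Omega\cap\{H\geq0\}$ and $\Omega\cap\{H\leq0\}$ are invariant.
\end{lemma}

Note that $p\ll q$ implies $H(p)<H(q)$. In the plane, $H=v-h(u)$ with $h$ $1$-Lipschitz.

The second lemma is the classical stability criterion of Coppel and Sharkovsky for interval maps; see \cite{Coppel,BC}. We include a proof of the form that we need.

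\begin{lemma}
\label{lem: interval}
Let $\tau$ be a continuous self-map of an interval $I$ with $\tau(0)=0$. Suppose that $u\,(\tau^2(u)-u)<0$ for all $u\in I\setminus\{0\}$ near $0$. Then $0$ has arbitrarily small neighborhoods in $I$ that are compact invariant intervals contained in its basin.
\end{lemma}

The third lemma is used to compute quadrant indices.

\begin{lemma}
\label{lem: angle}
Suppose that $G$ does not vanish on $\sigma_r$.
\begin{itemize}
\item[\rm i.] If $G(p)\notin\inte\Q_3$ for all $p\in\sigma_r$, then $\nu_1=0$.
\item[\rm ii.] Let $c\in\sigma_r$, and suppose that for $p\in\sigma_r$,
\begin{equation}
\label{eq: omit}
G(p)\notin\inte\Q_4\ \mbox{ if }\ c\preceq p,\qquad G(p)\notin\inte\Q_2\ \mbox{ if }\ p\preceq c .
\end{equation}
Then $\nu_1=0$ if $G(c)\in\Q_1$, and $\nu_1=1$ if $G(c)\in\Q_3$.
\end{itemize}
\end{lemma}

\section{Applications}
\label{sec: Applications}

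\begin{example}
\label{ex: power}
A system with a degenerate or nonexistent linearization.
\rm
The map $T(x,y)=(x',y')$ of system (\ref{eq: power}) is strongly competitive, so (N) holds. It is odd, so $\nu_3=\nu_1$. We have
$$G(x,y)=\left([y]^\alpha+[y']^\alpha,\ [x]^\beta+[x']^\beta\right).$$
Hence $G_1$ has the sign of $y+y'=2y-[x]^\beta$, and $G_2$ has the sign of $x+x'=2x-[y]^\alpha$.

Let $(x,y)\in\Q_1$ be small. If $\alpha\beta\geq1$ and $G(x,y)\in\Q_3$, then $2^{1+\alpha}x\leq x^{\alpha\beta}$, which forces $x=0$ and then $y=0$. So condition a.\ of Theorem \ref{th: main} holds, and $\nu_1=0$ by Lemma \ref{lem: angle}. If $\alpha\beta<1$ and $G(x,y)\in\Q_1$, then $2^{1+\alpha}x\geq x^{\alpha\beta}$, and again $x=y=0$. In this case $\theta$ stays in $(\pi/2,2\pi)$ on $\sigma_r$, so $\nu_1=1$.

If $\alpha\beta=1$, the origin is the only fixed point of $T^2$. If $\alpha\beta>1$, there are two more, namely $\pm z$ with
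$$z=\left(x_*,\tfrac12x_*^\beta\right),\qquad x_*=2^{(1+\alpha)/(\alpha\beta-1)} .$$
The point $z$ is comparable with some point of the separatrix $\Gamma$ of Theorem \ref{th: global}. If that point were in the basin, then $z$ would be comparable with the origin, which is false. So $\C\neq\Gamma$, and $\mathcal{E}=\{\pm z\}$. We have proved the following result.

\begin{theorem}
System {\rm (\ref{eq: power})} has a stable curve at the origin if and only if $\alpha\beta\geq1$. The curve can be chosen strictly increasing. It is unbounded in both directions if $\alpha\beta=1$, and it joins the two points of the unique minimal period-two orbit if $\alpha\beta>1$.
\end{theorem}
\end{example}

\begin{example}
\label{ex: LG}
A bistable competition model with nonsmooth interactions.
\rm
Consider the Leslie--Gower model with immigration
$$x_{n+1}=\frac{b_1x_n}{1+x_n+\phi(y_n)}+h_1,\qquad y_{n+1}=\frac{b_2y_n}{1+y_n+\psi(x_n)}+h_2 ,$$
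where the parameters are positive and $\phi,\psi$ are continuous, nonnegative and nondecreasing. Linear $\phi,\psi$ are treated in \cite[Example 5]{KM}. Here thresholds, saturation and fractional powers are allowed. The map is competitive and sends $\R=[0,b_1+h_1]\times[0,b_2+h_2]$ into its interior, so $G$ has winding number $1$ along $\partial\R$.

Suppose that there are exactly three equilibria, two of them asymptotically stable, and no minimal period-two solutions. Each of these two equilibria has $a_2=a_4=1$, and hence index $1$ by Theorem \ref{th: index}. The third therefore has index $-1$ and a stable curve. An asymptotically stable equilibrium cannot be an endpoint of this curve. By Theorem \ref{th: global}, the basin of the third equilibrium contains an entire separatrix of $\R$.
\end{example}

\begin{example}
\label{ex: beads}
A hyperbolic saddle whose stable set has interior points.
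\rm
For $n\geq2$ let $t_n=2^{-n}$ and $I_n=[t_n-t_n^2,t_n+t_n^2]$. Let $\phi$ be the odd continuous function that equals $t_n+(t-t_n)/8$ on $I_n$, is affine between consecutive intervals, and has slope $1$ to the right of $I_2$. Then $\phi$ is strictly increasing and $\phi(t)=t+O(t^2)$. The map
$$T(x,y)=\tfrac14\left(5\phi(x)-3\phi(y),\ 5\phi(y)-3\phi(x)\right)$$
is strongly competitive and is differentiable at the origin, with $\lambda=\frac12$ and $\mu=2$. It maps $I_n\times I_n$ into $I_{n+1}\times I_{n+1}$, so all these squares lie in the stable set. Thus the usual stable manifold theorem is false under the hypotheses of Theorem \ref{th: derivative}, although a stable curve still exists.
\end{example}

\begin{example}
\label{ex: N}
A line of equilibria for which {\rm (N)} fails.
\rm
On $\R=\mathbb{R}\times[-\frac14,\frac14]$ let $T(x,y)=(x-y,\psi(y))$, where $\psi(y)=y-y|y|^\gamma$ and $\gamma\in\{\frac12,1\}$. Both maps are competitive and $C^1$, have the same Jacobian at the origin, and fix the $x$-axis pointwise. For both, $G_1$ and $G_2$ have the sign of $y$. Now $x_n=x_0-\sum_{k<n}\psi^k(y_0)$, and $|\psi^k(y)|\sim(\gamma k)^{-1/\gamma}$ for $y\neq0$. If $\gamma=\frac12$, the graph $x=\sum_{k\geq0}\psi^k(y)$ is a stable curve. If $\gamma=1$, the basin of the origin is a single point. So, without (N), the Jacobian and the signs of $G$ together do not decide the question.
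\end{example}

\begin{example}
\label{ex: endpoint}
A curve with an endpoint that is not periodic.
\rm
In the coordinates $(u,v)$, let $T(u,v)=(\tau(u),10v)$, where $\tau(u)=u\left(\frac12(1+u)^2-1\right)$ on $[-2,2]$ and $\tau$ is continued affinely as a $C^1$ function. Since $|\tau'|<10$, the map is strongly competitive on $\mathbb{R}^2$. Hypotheses (H1)--(H4) hold with $\lambda=-\frac12$ and $\mu=10$. We have $|\tau(u)|<|u|$ for $0<|u|<1$, and $\tau(-1)=\tau(1)=1$. The maximal stable curve is therefore $\{v=0,\ |u|<1\}$, and its endpoint $u=-1$ is not periodic.
\end{example}

\section{Proof of the main results}
\label{sec: Proof}

Throughout this section $\xb=0$.
\bigskip

\noindent{\bf Proof of Lemma \ref{lem: separation}.}
Define
\begin{align*}
U&=\{p\in\Omega:\ \mbox{there are no $n\geq0$ and $q\in L_0$ with }F^n(p)\ll q\},\\
L&=\{p\in\Omega:\ \mbox{there are no $n\geq0$ and $q\in U$ with }q\ll F^n(p)\}.
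\end{align*}
Both sets are invariant and relatively closed in $\Omega$. We have $U_0\subset U$ and $L_0\subset L$, and no point of $U$ is $\ll$ a point of $L$.

We claim that $U\cup L=\Omega$. Otherwise there are $p\in\Omega$, $q\in L_0$, $q'\in U$ and $m,n\geq0$ with $F^n(p)\ll q$ and $q'\ll F^m(p)$. If $n\geq m$, then $F^{n-m}(q')\preceq F^n(p)\ll q$. If $m\geq n$, then $q'\ll F^m(p)\preceq F^{m-n}(q)$. In each case a point of $U$ is $\ll$ a point of $L_0$, a contradiction.

Set $H(p)=\sup\{t:\ p-te\in U+K\}$. For large $t$, the point $p-te$ is $\ll$ a fixed point of $L$, and so is not in $U+K$. For large $-t$ it is in $U+K$. Thus $H$ is finite. Clearly $H$ is order preserving and $H(p+te)=H(p)+t$. It is Lipschitz because $-C\|z\|e\preceq z\preceq C\|z\|e$ for some constant $C$ and all $z$. Also $H\geq0$ on $U$. If $H(p)>0$, then some point of $U$ is $\ll p$, so $H\leq0$ on $L$.

Let $p\in\Omega$ and $H(p)\geq0$. For small $t>0$, the point $p+te$ belongs to $\Omega\setminus L\subset U$. Hence $p\in U$. In the same way, $H(p)\leq0$ implies $p\in L$. Therefore $U=\Omega\cap\{H\geq0\}$ and $L=\Omega\cap\{H\leq0\}$.
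\done

\noindent{\bf Proof of Lemma \ref{lem: interval}.}
Near $0$ the map $\tau$ has no other fixed point. If $\tau(u)>u$ for small $u>0$, the same would hold for $\tau^2$. So $\tau(u)<u$ for small $u>0$, and likewise $\tau(u)>u$ for small $u<0$.

For small $b\geq0$ in $I$, put $a=\min_{[0,b]}\tau\leq0$. Then $\tau([0,b])\subset[a,b]$. Each $u\in[a,0]$ equals $\tau(w)$ for some $w\in[0,b]$, so $a\leq u\leq\tau(u)=\tau^2(w)\leq b$. Thus $[a,b]$ is invariant. Its union with the interval constructed symmetrically from the negative side gives a small compact invariant neighborhood $N$.

The set $M=\bigcap_n\tau^n(N)$ is an interval $[m_-,m_+]$ containing $0$, and $\tau(M)=M$. Suppose that $m_+>0$. Then $m_+=\tau(w)$ for some $w\in[m_-,0)$. Hence $m_-<0$, and $m_-$ is the image of a point of $(0,m_+]$. By the intermediate value theorem, $w=\tau(z)$ for some $z\in(0,m_+]$. This gives $m_+=\tau^2(z)<z\leq m_+$, which is absurd. So $m_+=0$, and similarly $m_-=0$.
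\done

\noindent{\bf Proof of Lemma \ref{lem: angle}.}
In case i., $\theta$ starts in $[0,\pi]$ and cannot leave $[-\pi/2,\pi]$, so $\nu_1=0$. In case ii., $\theta$ stays in $[0,3\pi/2]$ between $(r,0)$ and $c$. If $G(c)\in\Q_1$, then $\theta(c)\in[0,\pi/2]$, and from $c$ onward $\theta$ stays in $[-\pi,\pi/2]$. If $G(c)\in\Q_3$, then $\theta(c)\in[\pi,3\pi/2]$, and from $c$ onward $\theta$ stays in $[\pi,5\pi/2]$. Now apply (\ref{eq: nu}).
\done

\noindent{\bf Proof of Theorem \ref{th: main}.}
{\it Necessity.} Let $\C$ be a stable curve, and write $S=T^2$. The function $\tau^2(u)-u$ vanishes only at $0$, so it has constant sign on each side of $0$. If it were positive for $u>0$, positive orbits of $\tau^2$ would increase and could not tend to $0$. The same reasoning applies for $u<0$. Hence
\begin{equation}
\label{eq: inward}
u\,(\tau^2(u)-u)<0\qquad\mbox{for }u\neq0 .
\end{equation}

Suppose that $\Q_1$ is active; for $\Q_3$, use $\widetilde T$. For small $r$, the segment $\sigma_r$ lies in $\R$ and meets $\C$ in a point $c$. A fixed point of $S$ on $\sigma_r$ is comparable with $c$. Since $S^n(c)\to0$, it is comparable with $0$, and so it is not in $\Delta$. This proves a. By (N), $G\neq0$ on $\sigma_r$.

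Let $p\in\sigma_r$ satisfy $c\preceq p$ and $G(p)\in\inte\Q_4$. Then
$$S^n(c)\preceq S^n(p)\preceq S(p)\ll p\qquad\mbox{for }n\geq1 .$$
Letting $n\to\infty$ gives $0\ll p$, which is impossible for $p\in\Q_1$. This proves the first half of (\ref{eq: omit}), and the second half is symmetric. By (\ref{eq: sign}) and (\ref{eq: inward}), $G(c)\in\Q_1$. Lemma \ref{lem: angle} gives $\nu_1=0$.
\medskip

{\it Sufficiency, and the last assertions.} Assume (N) and a.
\medskip

{\it Step 1: extension to the plane.} Let $\R_0\subset\R$ be a compact rectangle that is a relative neighborhood of $0$, and let $P_0:\mathbb{R}^2\to\R_0$ be the coordinatewise nearest point projection. The map $F=T\circ P_0$ is competitive on $\mathbb{R}^2$ and takes values in $\R$. Near $0$ we have $F^2=T^2$ on $\R$. So there is $r_0>0$ such that $F^2$ has no fixed point in
$$\Lambda=\{p\in\Q_1\cup\Q_3:\ 0<|p|\leq r_0\}.$$
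On an active quadrant, $F$ and $T$ have the same index. On an inactive quadrant, the index of $F$ is $0$. Indeed, if $\R$ lies in $\{x\leq0\}$ or in $\{y\leq0\}$, then one component of $p-F^2(p)$ is nonnegative on all of $\sigma_r$, and Lemma \ref{lem: angle} applies. The case of $\Q_3$ is symmetric.

We shall prove the following statement for every competitive map $F$ of $\mathbb{R}^2$ that fixes $0$ and for which $F^2$ has no fixed point in $\Lambda$.
\begin{itemize}
\item[$(*)$] The indices $\nu_1,\nu_3$ of $F$ belong to $\{0,1\}$. There is an invariant nondecreasing curve $\Gamma$ through $0$, defined for all $u\in\mathbb{R}$, such that on $\Gamma\cap\Lambda\cap\Q_j$ the product $u\,(\tau^2(u)-u)$ is negative if $\nu_j=0$ and positive if $\nu_j=1$.
\end{itemize}

{\it Step 2: proof of $(*)$ for strongly competitive $F$.} Put $S=F^2$ and $G=I-S$. Apply Lemma \ref{lem: separation} with $U_0=L_0=\{0\}$, and let $\Gamma=\{H=0\}$. By symmetry it suffices to treat $\Q_1$. Let $d=(d_1,d_2)$ be the point of $\Gamma$ with $u=r_0$. Then $d_1,d_2>0$, since otherwise $F(d)$ and $0$ would be points of $\Gamma$ related by $\ll$. Take $0<r<\min\{d_1,d_2\}$, and let $c$ be the point of $\Gamma\cap\sigma_r$.

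We verify (\ref{eq: omit}). Suppose that $p\in\sigma_r$, $c\preceq p$ and $S(p)\ll p$. The points $p_n=S^n(p)=(x_n,y_n)$ decrease in the order $\preceq$ and satisfy $H(p_n)\geq0$. For $n\geq1$ we have $x_n<d_1$ and $y_n\geq y_1>0$. Since $H(0)=H(d)=0$, neither $p_n\ll0$ nor $p_n\ll d$ is possible. Hence $x_n\geq0$ and $y_n\leq d_2$. The sequence therefore converges to a fixed point of $S$ in $[0,d_1]\times(0,d_2]\subset\Lambda$, a contradiction. Interchanging the coordinates gives the other half of (\ref{eq: omit}).

The function $\tau^2(u)-u$ has constant sign on $(0,r_0]$. By (\ref{eq: sign}) and Lemma \ref{lem: angle}, $\nu_1=0$ if this sign is negative, and $\nu_1=1$ if it is positive.
\medskip

{\it Step 3: proof of $(*)$ in general.} We make $F$ strongly competitive by a perturbation so flat at $0$ that the second iterate acquires no fixed point in $\Lambda$. For $k\geq0$ put
$$\Lambda_k=\{p\in\Lambda:\ 2^{-k-1}r_0\leq|p|\leq2^{-k}r_0\},$$
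$$m_k=\min_{p\in\Lambda_k}|p-F^2(p)|,\qquad b_k=\max_{|p|\leq2^{-k}r_0}\left(|p|+|F(p)|\right).$$
Then $m_k>0$, $b_k>0$ and $b_k\to0$. Let $\omega$ be the modulus of continuity of $F$ on $\{|p|\leq b_0\}$, and choose $\delta_k>0$ with $\omega(\delta_k)+\delta_k<m_k$. Let $\eta$ be the odd function given for $s\geq0$ by
$$\eta(s)=\int_0^s\min\left(\{1\}\cup\{\delta_k/b_k:\ b_k\geq t\}\right)dt .$$
For each $t>0$ the minimum is taken over a finite set of positive numbers. So $\eta$ is continuous and strictly increasing, with $\eta(s)\leq s$ for $s\geq0$ and $\eta(b_k)\leq\delta_k$. Define
$$F_\varepsilon(x,y)=F(x,y)+\varepsilon\,\eta(x-y)\,e,\qquad 0\leq\varepsilon\leq1 .$$
This map fixes $0$, and it is strongly competitive for $\varepsilon>0$. If $p\in\Lambda_k$, then $|F_\varepsilon(p)-F(p)|\leq\min\{|p|,\delta_k\}$. In particular $|F_\varepsilon(p)|\leq b_k$, and
$$|F_\varepsilon^2(p)-F^2(p)|\leq\eta(b_k)+\omega(\delta_k)<m_k .$$
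Thus no $F_\varepsilon^2$ has a fixed point in $\Lambda$, and the indices of $F_\varepsilon$ do not depend on $\varepsilon$. By Step 2 they belong to $\{0,1\}$.

For $\varepsilon>0$, let $v=h_\varepsilon(u)$ be the curve given by Step 2, and let $\tau_\varepsilon$ be its induced map. The functions $h_\varepsilon$ are $1$-Lipschitz and vanish at $0$. Along some sequence $\varepsilon\to0$ they converge locally uniformly to a function $h$. Since $F_\varepsilon\to F$ locally uniformly, the graph $\Gamma$ of $h$ is invariant under $F$, and $\tau_\varepsilon\to\tau$ locally uniformly. The inequalities in $(*)$ hold for each $\tau_\varepsilon$ on the same range $0<|u|\leq r_0$, so they hold weakly for $\tau$. They are strict because $F^2$ has no fixed point in $\Lambda$. This proves $(*)$.
\medskip

{\it Step 4: return to $T$.} If b.\ holds, both indices of $F=T\circ P_0$ vanish. By $(*)$ and Lemma \ref{lem: interval}, $0$ has arbitrarily small neighborhoods in $\Gamma$ that are $F$-invariant arcs contained in its basin. Take such an arc $\Gamma_0$ with $\Gamma_0\cap\R\subset\R_0$. The set $\Gamma_0\cap\R$ is connected and has a nontrivial piece in each active quadrant. On this set $T=F$, and $T$ takes values in $\R$. Hence it is a stable curve for $T$.

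Finally, suppose that $\nu_1=1$. Then every $u\in(0,r_0]$ has a $\tau^2$-preimage in $(0,u)$. Successive preimages decrease to a fixed point of $\tau^2$, which must be $0$. For small $u$ the corresponding points of $\Gamma$ and their images lie in $\R_0$, so they form a backward orbit of $T$ converging to $0$. The case $\nu_3=1$ is symmetric.
\done

\noindent{\bf Proof of Theorem \ref{th: index}.}
Conditions (N) and a.\ hold because the fixed point is isolated. Put $S=T^2$, take $r$ small, and follow the argument $\theta$ of $G$ counterclockwise around the square $|p|=r$, starting at $(r,0)$ with a value in $[0,\pi]$. At $(0,r)$ the value of $\theta-2\pi\nu_1$ lies in $[-\pi/2,\pi/2]$. Consider the next side, which lies in $\Q_2$ and ends at $(-r,0)$, where $G_2\leq0$.

Suppose that $a_2=0$. Then $G\notin\inte\Q_2$ on this side. Otherwise $p\ll S(p)\preceq0$ at some point $p$, so $p\in\inte\Q_2$, and $S^n(p)$ increases to a fixed point of $S$ between $p$ and $0$. That point is $0$, contrary to $a_2=0$. Hence $\theta-2\pi\nu_1$ stays in $[-\pi,\pi/2]$ and ends in $[-\pi,0]$.

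Suppose that $a_2=1$, and let $q\in\inte\Q_2$ be in the basin. Every $p\in\Q_2$ near $0$ satisfies $q\preceq p\preceq0$, so $S^n(p)\to0$. If $S(p)\preceq p$, then $0\preceq p$, and so $p=0$. Thus
\begin{equation}
\label{eq: no sub}
G(p)\notin\Q_4\qquad\mbox{for all small }p\in\Q_2\setminus\{0\}.
\end{equation}
Hence $\theta-2\pi\nu_1$ stays in $(0,3\pi/2)$ and ends in $[\pi,2\pi]$.

In both cases,
$$\theta(-r,0)\in[0,\pi]+(2\nu_1+2a_2-1)\pi .$$
The vector field of $\widetilde T$ is $-G(-p)$, and its numbers $\nu_1,a_2$ are the numbers $\nu_3,a_4$ of $T$. Applying the last formula to $\widetilde T$ shows that, after the full circuit, $\theta$ lies in $[0,\pi]+2\pi(\nu_1+\nu_3+a_2+a_4-1)$. This is (\ref{eq: index}).

Assume again that $a_2=1$. For small $y>0$ we have $G_1(0,y)\geq0$, so (\ref{eq: no sub}) gives $G_2(0,y)>0$. Since $S$ is competitive, $G_2(x,y)\geq G_2(0,y)\geq0$ on $\sigma_r$. Similarly, for small $x<0$ we have $G_2(x,0)\leq0$, so $G_1(x,0)<0$. Therefore $G_1(x,y)\leq G_1(x,0)\leq0$ on $-\sigma_r$. Lemma \ref{lem: angle}, applied to $T$ and to $\widetilde T$, gives $\nu_1=\nu_3=0$. The case $a_4=1$ follows by passing to $\widetilde T$.

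Thus the fixed point index is $a_2+a_4-1$ if $a_2+a_4\geq1$, and is $\nu_1+\nu_3-1$ otherwise. The remaining assertions follow from Theorem \ref{th: main}.
\done

We prove Theorem \ref{th: banach} next, since Theorem \ref{th: derivative} depends on it.
\bigskip

\noindent{\bf Proof of Theorem \ref{th: banach}.}
The functional $\ell$ is positive on $\inte K$, and we normalize it by $\ell(e)=1$. Then $X=E\oplus\mathbb{R}e$ and $Ae=\mu e+b$ with $b\in E$. Since $Ae=\lim_{t\downarrow0}T(te)/t\in K$, we have $\mu\geq0$. We shall obtain $H$ from Lemma \ref{lem: separation}, with $0\in U_0\cap L_0$, and set $h=-H|_E$. Then $H(w+te)=t-h(w)$, and statement i.\ holds.

If $\mu\leq\rho$, then $A$ has spectral radius less than $1$, so $0$ is asymptotically stable in $\Omega$. In this case take $U_0=L_0=\{0\}$.

Suppose that $\rho<\mu$. We use the familiar cones of Hadamard's method, but only as barriers. Fix $\kappa$ with $\rho<\kappa<\min\{1,\mu\}$, and an equivalent norm on $E$ for which $\|A|_E\|<\kappa$. Choose $\delta_0>0$ with $\|A|_E\|+\delta_0\|b\|<\kappa$. Write $T(w+te)=w'+t'e$, so that
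\begin{equation}
\label{eq: expansion}
w'=Aw+tb+o(\|w\|+|t|),\qquad t'=\mu t+o(\|w\|+|t|).
\end{equation}
For each $\delta\in(0,\delta_0]$ there is $r_\delta>0$ such that, whenever $\|w\|\leq s\leq r_\delta$ and $|t|\leq\delta s$,
$$w+te\in\Omega,\qquad \|w'\|\leq\kappa s,\qquad |t'-\mu t|\leq(\mu-\kappa)\,\delta s .$$
Define
$$B_\pm=\{w\pm\delta s\,e:\ w\in E,\ 0<\delta\leq\delta_0,\ \|w\|\leq s\leq r_\delta\},$$
$$U_0=\Omega\cap(B_++K),\qquad L_0=\Omega\cap(B_--K).$$
If $p\in\Omega$ and $p\succeq w+\delta s\,e\in B_+$, then
$$T(p)\succeq w'+t'e\succeq w'+\delta\kappa s\,e\in B_+ .$$
So $U_0$ is invariant, and by the same argument so is $L_0$. We have $\ell\geq0$ on $U_0$ and $\ell\leq0$ on $L_0$, so no point of $U_0$ is $\ll$ a point of $L_0$. Lemma \ref{lem: separation} therefore applies.

Since $H\geq0$ on $B_+$ and $H\leq0$ on $B_-$, taking $s=\|w\|$ gives $|h(w)|\leq\delta\|w\|$ for $\|w\|\leq r_\delta$. As $\delta$ is arbitrarily small, $h(w)=o(\|w\|)$. By (\ref{eq: expansion}), $T$ acts on $\Gamma$ near $0$ by $w\mapsto Aw+o(\|w\|)$. Since $\rho<1$, this proves ii. It also proves the rate in iii., because $E$ has equivalent norms in which $\|A|_E\|$ is arbitrarily close to $\rho$.
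\done

\noindent{\bf Proof of Theorem \ref{th: derivative}.}
i. With $\R_0$ and $P_0$ as in the proof of Theorem \ref{th: main}, define
$$F(p)=T(P_0(p))+A\,(p-P_0(p)),\qquad p\in\mathbb{R}^2 .$$
The maps $P_0$, $I-P_0$ and $A$ preserve the order, so $F$ is competitive. Also $F=T$ on $\R_0$, and $F(p)=Ap+o(|p|)$ because $|P_0(p)|\leq|p|$. By the Perron--Frobenius theorem, $\mu$ has a left eigenvector $\ell$ that is nonnegative on $\Q_4$. The matrix $A$ acts on $\ker\ell$ as multiplication by $\lambda$. Hence Theorem \ref{th: banach} applies to $F$ with $\rho=|\lambda|$.

We obtain an $F$-invariant nondecreasing curve $\Gamma$ on which $0$ is asymptotically stable. If $|\lambda|<\mu$, it has the stated tangent and rate. Take a small neighborhood of $0$ in $\Gamma$, and let $\Gamma_0$ be the component of $0$ in the union of its forward images. This is a small invariant arc in the basin of $0$. As in Step 4 above, $\Gamma_0\cap\R$ is a stable curve for $T$.

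ii. A stable curve satisfies (\ref{eq: inward}), whose proof did not use (N). By Lemma \ref{lem: interval}, it contains arbitrarily small nondegenerate compact invariant arcs through $0$. But if $|\lambda|>1$, there is a norm in which $\|T(p)\|>\|p\|$ for all small $p\neq0$. A point of largest norm on such an arc gives a contradiction.
\done

\noindent{\bf Proof of Theorem \ref{th: global}.}
Enlarge each factor of $\R$ by the half-line beyond every endpoint that belongs to that factor. The product $\Omega$ of the enlarged intervals is open. Let $P:\Omega\to\R$ be the coordinatewise nearest point projection, and let $F=T\circ P$.

Let $\C_0$ be a stable curve. If $\C_0\cap\Q_3=\{0\}$, then $\Q_3$ is not active, so $\R$ lies in $\{x\geq0\}$ or in $\{y\geq0\}$. Adjoin to $\C_0$ the negative $x$-semiaxis or the negative $y$-semiaxis, respectively. It lies in $\Omega\setminus\R$, and $F$ maps it to $0$. Proceed in the same way for $\Q_1$. The result is an $F$-invariant nondecreasing curve $\C_1$, defined on a neighborhood of $u=0$, with $\C_1\cap\R=\C_0$. Lemma \ref{lem: separation} with $U_0=L_0=\C_1$ gives a function $H$ that vanishes on $\C_1$. Then $\Gamma=\R\cap\{H=0\}$ is a separatrix for $T$, and $\C_0$ is a relative neighborhood of $0$ in $\Gamma$.

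It follows that the basin of $0$ meets $\Gamma$ in a relatively open set, so $\C$ is a relatively open subarc of $\Gamma$. The set $T(\C)$ is connected, contains $0$, and lies in $\Gamma$ and in the basin. Hence $T(\C)\subset\C$, and $\C$ is a stable curve.

i. The set $\mathcal{E}$ is the boundary of $\C$ relative to $\Gamma$. It has at most two points, and it is empty only if $\C=\Gamma$. An endpoint of $\C$ in $\inte\R$ is a point of $\Gamma$ but not an endpoint of $\Gamma$, so it belongs to $\mathcal{E}$. If $p\in\mathcal{E}$, then $p$ is not in the basin, and neither is $T(p)$. By continuity, $T(p)$ lies in the closure of $\C$ in $\Gamma$. Hence $T(p)\in\mathcal{E}$. The alternatives listed are the possible self-maps of a set with one or two points.

ii. If the conclusion fails, then $\Gamma$ contains a nondegenerate horizontal or vertical segment, which we may shorten so that it misses $0$. Under the second hypothesis, the points of $\Gamma\setminus\{0\}$ near $0$ lie in $\Delta$. Since $\Gamma$ is nondecreasing, all of $\Gamma\setminus\{0\}$ lies in $\Delta$. So under either hypothesis, the ends of the segment are mapped to two points of $\Gamma$ related by $\ll$. This is impossible.
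\done

\end{document}
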